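# $\eta/s$ of the Normal and Superfluid Phases of Unitary Fermi Gas from $\varepsilon$ Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shear viscosity to entropy density ratio of the unitary Fermi gas in $d=4-\varepsilon$ dimensions has been computed only just above the superfluid transition, where Kryjevski found $\eta/s\simeq0.11/\varepsilon^2$. We extend the leading order (LO) calculation to the whole normal phase and into the superfluid. At fixed density $\eta/s=\Phi(T/T_c)/\varepsilon^2$. We reduce the collision integrals to explicit series, which give a variational lower bound on $\Phi$ at every $T/T_c$. The bound is $0.099$ at $T_c$ and close to $0.10\,(T/T_c)^2$ below it. We also prove an upper bound, which shows that the exact $\Phi$ falls monotonically below $T_c$ and vanishes as $T^2$. The minimum of $\eta/s$ is therefore not of order $1/\varepsilon^2$. It is of order $1/\varepsilon$, with a coefficient larger than $1/4$, and lies in the superfluid at $T\sim\sqrt\varepsilon\,T_F$.

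## I. Introduction

Two fermion species, $\uparrow$ and $\downarrow$, with a zero range interaction of infinite scattering length form the unitary Fermi gas. It is realized with cold atoms and approximates dilute neutron matter [1]. In three dimensions it has no small parameter. Following an observation of Nussinov and Nussinov [2], Nishida and Son showed that in $d=4-\varepsilon$ it becomes a weakly coupled mixture of fermions and dimers [3]. Nishida worked out the thermodynamics of both phases in this expansion [4].

Interest in the shear viscosity $\eta$ comes largely from the conjecture $\eta/s\ge\hbar/4\pi k_B$ [5], which raises the question of how small $\eta/s$ becomes, and where. Luttinger-Ward theory of the normal phase gives a minimum near $0.6\,\hbar/k_B$ at $T\approx0.4\,T_F$ [6,7]. Expansion experiments suggest a minimum below $T_c$ [8], while the measured sound diffusivity is roughly constant there [9]. At unitarity in $d=3$, kinetic theory is controlled at high temperature [10] and in the phonon regime [11]. The rest of the superfluid phase has been treated in a pseudogap model [12], and systematically in the weakly coupled BCS regime [13].

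The closest earlier work is that of Kryjevski [14]. He solved the LO normal phase transport equations numerically for chemical potential $\mu={\cal O}(\varepsilon T)$ and obtained the temperature independent value
$$\eta/s\simeq0.11/\varepsilon^2 .\tag{1}$$
At fixed density this range of $\mu$ shrinks to the single point $T=T_c$ as $\varepsilon\to0$. Equation (1) therefore determines neither the temperature dependence nor the minimum.

Here we address both. The new process below $T_c$ is the absorption of a dimer by a fermionic quasiparticle. It is known as a source of sound damping [16], and it is the analogue of condensate collisions in a dilute Bose gas [15]. Minima of $\eta/s$ away from $T_c$ have been found before in scalar field theories [17].

Section II sets up the transport problem, and Section III evaluates the collision integrals. Section IV derives the bounds, states the results and discusses $d=3$.

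## II. Linearized Transport Equations and Variational Expression of the Shear Viscosity

We set $\hbar=k_B=m=T=1$ and write $\lambda=1/4\pi^2$. Let $\Psi=(\psi_\uparrow,\psi_\downarrow^\dagger)^T$, and let the pair field be $\Delta+g\varphi$. Apart from chemical potential terms and counterterms,
$$
{\cal L}=\Psi^\dagger\Big(i\partial_t+\frac{\sigma_3\nabla^2}{2}+\Delta\sigma_1\Big)\Psi+\varphi^*\Big(i\partial_t+\frac{\nabla^2}{4}\Big)\varphi+g\big(\Psi^\dagger\sigma_+\Psi\varphi+{\rm h.c.}\big),\qquad g^2=8\pi^2\varepsilon .\tag{2}
$$
We use the power counting of Refs. [3,4]. The counterterms cancel the $1/\varepsilon$ poles of the one-loop boson self-energy, after which a scattering or self-energy diagram with $N_g$ vertices is ${\cal O}(\varepsilon^{N_g/2})$. In the superfluid $\mu={\cal O}(\varepsilon)$. LO integrals are evaluated at $d=4$.

The LO excitations are two fermion species and one boson, with
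$$
x=\frac{p^2}{2},\quad E=\sqrt{x^2+\Delta^2},\quad\omega=\frac{q^2}{4},\qquad n_F=\frac1{e^{E}/z+1},\quad n_B=\frac1{e^{\omega}/z^2-1}.
$$
In the normal phase $\Delta=0$ and $z=e^\mu\le1$. In the superfluid $z=1$. Define
$$
\ell_2=4\,{\rm Li}_3(z^2),\qquad\ell_1=\ell_2-2\,{\rm Li}_3(-z),\qquad\rho=8\,{\rm Li}_2(z^2)-2\,{\rm Li}_2(-z).
$$
For $\Delta\ll1$ the pressure is $\lambda\ell_1$, of which the bosons carry $\lambda\ell_2$, and $s=\lambda(3\ell_1-\rho\ln z)$. The condensate adds $2\Delta^2/g^2$ to the thermal atom density $\lambda\rho$ [4]. The total density is $\lambda(T_F/T)^2$, so
$$(T_F/T)^2=\rho+\Delta^2/\varepsilon .\tag{3}$$
Since $\rho(1)=3\pi^2/2$, the transition is at $T_c=0.26\,T_F$. There are three regimes:

- **(N)** $T\ge T_c$. The fugacity is fixed by $\rho(z)=\frac32\pi^2(T_c/T)^2$.
- **(S1)** Fixed $T/T_c<1$. Here $\Delta^2=\frac32\pi^2\varepsilon y$, with $y=(T_c/T)^2-1$.
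- **(S2)** $T\sim\sqrt\varepsilon\,T_F$. The condensate dominates the density, and $\Delta=\sqrt\varepsilon\,T_F/T$ is of order one.

In all three, the widths of thermal excitations are small compared with their energies. The LO viscosity is then given by the Boltzmann equation [18].

Let the thermal excitations flow with a traceless strain rate $V_{\alpha\beta}$. At linear order this spin-2 perturbation cannot change the scalars $\Delta$ and $\mu$. Write
$$\delta n=-n(1\mp n)\,\chi:V,\qquad\chi=\chi_F(x)\,Y(\hat{\mathbf p})\ \text{ or }\ \chi_B(\omega)\,Y(\hat{\mathbf q}),$$
where $Y_{\alpha\beta}(\mathbf e)=e_\alpha e_\beta-\delta_{\alpha\beta}/4$, the colon contracts both indices, and the upper sign is for fermions.

The linearized equations read ${\cal C}\chi=X$. The source $X$ is the traceless part of momentum times group velocity:
$$X_F=(2x^2/E)\,Y,\qquad X_B=2\omega\,Y .$$
Note that $X_B$ contains the dimer mass $2m$; Eqs. (9) and (12) of Ref. [14] are printed with $m$.

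The collision operator ${\cal C}$ is symmetric and non-negative in the product
$$\langle\chi,\chi'\rangle=\frac1{18}\sum_{\uparrow,\downarrow,B}\int\frac{d^4p}{(2\pi)^4}\,n(1\mp n)\,\chi:\chi',$$
where $18=d^2+d-2$. The viscosity $\eta=\langle X,{\cal C}^{-1}X\rangle$ has the standard variational form [19]
$$\eta=\sup_\chi\frac{L[\chi]^2}{Q[\chi]},\qquad Q=\langle\chi,{\cal C}\chi\rangle,\tag{4}$$
$$L=\langle X,\chi\rangle=\frac\lambda6\int_0^\infty\! dx\,\frac{x^3}{E}\,n_F(1-n_F)\chi_F+\frac\lambda3\int_0^\infty\! d\omega\,\omega^2n_B(1+n_B)\chi_B .\tag{5}$$
Each reaction, together with its inverse, contributes to $Q$ its equilibrium rate times $|D|^2/18$. Here $D$ is the sum of $\chi$ over incoming particles minus the sum over outgoing ones.

For lower bounds we use the trial functions $\chi^{(1)}=(X_F,X_B)$ and $\chi^{(2)}=(0,X_B)$. For $\Delta\ll1$, Eq. (5) gives $L[\chi^{(1)}]=\lambda\ell_1$ and $L[\chi^{(2)}]=\lambda\ell_2$.

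## III. LO Collision Integrals

We first identify the processes that contribute.

Dimer breakup needs care. At $\Delta=0$ it is exactly at threshold, and an ${\cal O}(\varepsilon)$ energy release would give it an ${\cal O}(\varepsilon^2)$ rate, comparable to two-body scattering. The ${\cal O}(\varepsilon)$ energy shifts follow by varying the two-loop interaction term, Eq. (63) of Ref. [4], with respect to the occupation numbers. At velocity $\mathbf v$ they are
$$\delta E_F=g^2\int\frac{4\,dN_F+dN_B}{|\mathbf v-\mathbf v'|^2},\qquad\delta E_B=g^2\int\frac{2\,dN_F}{|\mathbf v-\mathbf v'|^2}.$$
Here $dN_F$ and $dN_B$ are the densities at velocity $\mathbf v'$ of one fermion species and of the bosons, including the condensate. Since $2\,\delta E_F>\delta E_B$, breakup is closed in (N) and (S1). In (S2) the gap closes it, because $E_{\mathbf p}+E_{\mathbf q-\mathbf p}>q^2/4$.

Purely bosonic vertices come from fermion loops with at least three powers of $g$, and give rates ${\cal O}(\varepsilon^3)$ or smaller. This leaves $Q=Q_2+Q_1$, where $Q_2$ describes two-body scattering and $Q_1$ describes absorption of a boson by a fermion. We will find $Q_2={\cal O}(\varepsilon^2)$ and $Q_1={\cal O}(\varepsilon\Delta^2)$. Thus $Q_2$ governs (N), both matter in (S1), and $Q_1$ governs (S2).

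### Two-body scattering

We may set $\Delta=0$. Parametrize the processes $12\to34$ by
$$
\begin{aligned}
\uparrow\downarrow:&\quad\mathbf p_{1,2}=\mathbf U\pm\tfrac12(\mathbf a-\mathbf b),&\mathbf p_{3,4}&=\mathbf U\pm\tfrac12(\mathbf a+\mathbf b),\\
FB:&\quad\mathbf p_{1,3}=\tfrac12(\mathbf U-\mathbf a)\mp\mathbf b,&\mathbf q_{2,4}&=\mathbf U\pm\mathbf b .
\end{aligned}
$$
In both cases the Jacobian is one and energy conservation reads $\mathbf a\cdot\mathbf b=0$. With $\alpha=a^2$ and $\beta=b^2$, the intermediate particle is off shell by $(\alpha+\beta)/4$. Hence
$$
Q_2=\frac1{18}\int\frac{d^4U\,d^4a\,d^4b}{(2\pi)^{11}}\,\delta(\mathbf a\cdot\mathbf b)\,\frac{16g^4}{(\alpha+\beta)^2}\Big[\tfrac12\big(F|D|^2\big)_{\uparrow\downarrow}+\big(F|D|^2\big)_{FB}\Big],\tag{6}
$$
where $F=n_1n_2(1\mp n_3)(1\mp n_4)$ and the second term includes both spins. These are the processes of Ref. [14].

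For $\chi^{(1)}$ we have $D^{(1)}=\mathbf{ab}+\mathbf{ba}$ in the $FB$ channel, and its negative in the $\uparrow\downarrow$ channel. For $\chi^{(2)}$ only $FB$ contributes, and $D^{(2)}$ is the traceless part of $\mathbf{Ub}+\mathbf{bU}$. Therefore
$$
|D^{(1)}|^2=2\alpha\beta,\qquad D^{(1)}\!:\!D^{(2)}=2\beta\,\mathbf a\cdot\mathbf U,\qquad|D^{(2)}|^2=2\beta U^2+(\mathbf b\cdot\mathbf U)^2.\tag{7}
$$

Expand $F$ in the Boltzmann factors of the four particles, with powers $\nu_1,\nu_2\ge1$ and $\nu_3,\nu_4\ge0$. On shell a term depends only on the positive integers
$$i=\nu_1+\nu_3,\quad j=\nu_2+\nu_4,\quad k=\nu_1+\nu_4,\quad l=\nu_2+\nu_3,\qquad i+j=k+l .$$
It occurs $w=\min(i,j,k,l)$ times, because $\max(0,l-j)\le\nu_3<\min(i,l)$.

In the $FB$ channel, completing the square turns the term into
$$(-1)^{i-1}z^N\exp\Big[-\frac N8(\mathbf U-\bar{\mathbf U})^2-\frac{r^2\alpha+r'^2\beta}{4N}\Big],$$
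where
$$N=i+2j,\qquad r^2=ij,\qquad r'^2=ij+8kl,\qquad\bar{\mathbf U}=\frac{i\,\mathbf a+2(k-l)\mathbf b}{N}.$$
The $\mathbf U$ integral gives $(8\pi/N)^2$ and replaces the three expressions (7) by
$$2\alpha\beta,\qquad\frac{2i\alpha\beta}{N},\qquad\frac{2i^2\alpha\beta+12(k-l)^2\beta^2}{N^2}+\frac{36\beta}{N}.$$

In the $\uparrow\downarrow$ channel, after a shift of $\mathbf U$, the term is
$$(-z)^{i+j}\exp\Big[-\frac{i+j}2U^2-\frac{ij\,\alpha+kl\,\beta}{2(i+j)}\Big].\tag{8}$$

The remaining measure is $d^4a\,d^4b\,\delta(\mathbf a\cdot\mathbf b)=2\pi^3\sqrt{\alpha\beta}\,d\alpha\,d\beta$. All the integrals follow from
$$
\int_0^\infty\! d\alpha\,d\beta\,\frac{\sqrt{\alpha\beta}}{(\alpha+\beta)^2}\,e^{-r^2\alpha-r'^2\beta}=\int_0^1\frac{dt\,\sqrt{t(1-t)}}{r^2t+r'^2(1-t)}=\frac{\pi}{2(r+r')^2}.
$$
Let $h(r,r')=1/[rr'(r+r')^4]$. Differentiating in $r^2$ and $r'^2$ shows that insertions of $\alpha\beta$, $\beta$ and $\beta^2$ give, respectively,
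$$\frac{3\pi}4h,\qquad\frac\pi2\,r(r+r')\,h,\qquad\frac\pi4\,\frac{r(r+4r')}{r'^2}\,h .\tag{9}$$

Collecting factors, the matrix of $Q_2$ on $\chi^{(1)},\chi^{(2)}$ is $(\varepsilon^2/6\pi)M(z)$, with
$$
M=\sum_{i+j=k+l}w\left[8(i+j)(-z)^{i+j}h(\sqrt{ij},\sqrt{kl})\begin{pmatrix}1&0\\0&0\end{pmatrix}+2048(-1)^{i-1}z^Nh(r,r')\begin{pmatrix}N&i\\i&R/N\end{pmatrix}\right],\tag{10}
$$
$$R=i^2+3r(r+r')+2(k-l)^2\,r(r+4r')/r'^2 .$$
The series converges absolutely for $z<1$, and $M(1)$ is its limit. The first terms are
$$M_{11}=z^2+\tfrac{29}4z^3+\dots,\qquad M_{12}=\tfrac83z^3+\dots,\qquad M_{22}=\tfrac{104}9z^3+\dots$$

At $z=1$ the $\uparrow\downarrow$ part is $1-0.750+0.549-0.415+0.325-\dots\simeq0.565$. The $FB$ part is listed below. Alternating sums are evaluated by repeatedly averaging their partial sums.

| | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $j\ge5$ | total, with $\uparrow\downarrow$ |
|---|---|---|---|---|---|---|
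| $M_{11}(1)$ | 6.16 | 2.45 | 1.27 | 0.77 | 2.8 | 14.0 |
| $M_{12}(1)$ | 1.81 | 0.40 | 0.14 | 0.06 | 0.1 | 2.5 |
| $M_{22}(1)$ | 8.16 | 2.40 | 1.05 | 0.57 | 1.7 | 13.9 |

The $j\ge5$ entries are estimates based on the large-$j$ falloff, which is $j^{-2}$ for the diagonal elements. A 10% error in them would change the viscosity bound by about 2%.

### Absorption in the superfluid

The Bogoliubov transformation of (2) gives the process $\mathbf p+\mathbf q\to\mathbf p'$ an amplitude of magnitude $g\,u'v$, where
$$u'^2=\frac{E'+x'}{2E'},\qquad v^2=\frac{E-x}{2E},\qquad E'=E+\omega .$$
Energy conservation fixes $\mathbf p\cdot\mathbf p'=x+x'-2\omega$. The parallelogram spanned by any two of the three momenta therefore has area $A$, with
$$A^2=4xx'-(x+x'-2\omega)^2=8x\omega-(x'-x-2\omega)^2.\tag{11}$$
The angular integrals give $d^4p\,d^4p'\,\delta(E'-E-q^2/4)=16\pi^3A\,dx\,dx'$. The golden rule, summed over two spins, supplies $2g^2/(2\pi)^7$. Thus
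$$
Q_1=\frac{\varepsilon}{9\pi^2}\int_{A^2>0}dx\,dx'\,A\,u'^2v^2\,n_F(E)\,n_B(\omega)\,[1-n_F(E')]\,|D|^2,\tag{12}
$$
$$D=\chi_F(x)Y(\hat{\mathbf p})+\chi_B(\omega)Y(\hat{\mathbf q})-\chi_F(x')Y(\hat{\mathbf p}').$$

In (S1) we may put $E=x$, $u'=1$ and $v^2=\Delta^2/4x^2$, so that $Q_1$ is proportional to $\varepsilon^2y$. The kinematics is that of $FB$ scattering with $\mathbf q_4=0$, namely $\mathbf U=\mathbf b$, $\beta=\omega$ and $\alpha=8x-\omega$. The expressions (7) become $2\alpha\beta$, $0$ and $3\beta^2$. The occupation factor is
$$\sum_{i,k\ge1}(-1)^{i-1}\min(i,k)\,e^{-ix-k\omega}.$$
By (9), the matrix of $Q_1$ is $(\varepsilon^2/6\pi)\,2\pi^2y\,{\rm diag}(\kappa_1,\kappa_2)$, where now $r^2=i$, $r'^2=i+8k$ and
$$
(\kappa_1,\kappa_2)=768\sum_{i,k\ge1}(-1)^{i-1}\min(i,k)\,h(r,r')\Big(1,\ \frac{r(r+4r')}{2r'^2}\Big).\tag{13}
$$
Summing over $k$ first gives
$$\kappa_1=1.633-1.034+0.748-0.583+\dots\simeq1.02,$$
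$$\kappa_2=0.979-0.746+0.584-0.475+\dots\simeq0.56 .$$

## IV. Bounds on the Solution, Results and Conclusion

### Lower bound at fixed $T/T_c$

In (N) and (S1), $Q$ is proportional to $\varepsilon^2$, so $\eta/s=\Phi(T/T_c)/\varepsilon^2$. Maximizing (4) over combinations of the two trial functions gives
$$
\boxed{\ \Phi\ge\Phi_{\rm var}=\frac{3}{2\pi}\,\frac{\ell^T\big[M(z)+2\pi^2y\,{\rm diag}(\kappa_1,\kappa_2)\big]^{-1}\ell}{3\ell_1-\rho\ln z}\ }\tag{14}
$$
with $\ell=(\ell_1,\ell_2)^T$. Above $T_c$ one sets $y=0$, and below $T_c$ one sets $z=1$. Some values are:

| $T/T_c$ | 0.5 | 0.71 | 1 | 2.21 $(z=\frac12)$ | 3.89 $(z=\frac14)$ |
|---|---|---|---|---|---|
| $\Phi_{\rm var}$ | 0.025 | 0.049 | 0.099 | 0.217 | 0.431 |

At $T_c$ the bound lies 10–15% below the numerical result (1), which is an independent check on both calculations. Below $T_c$, $\Phi_{\rm var}$ equals $0.10\,(T/T_c)^2$ to within about 3%.

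At high temperature the same trial functions give
$$\eta_{\rm var}=\frac{3(mT)^2}{2\pi^3\varepsilon^2}\Big[1-\frac{45}{13}z+{\cal O}(z^2)\Big].\tag{15}$$
The ${\cal O}(z)$ term includes atom-dimer collisions, a three-atom process absent from the two-body treatments [10].

In the normal phase $\Phi_{\rm var}$ is positive and continuous, and it diverges as $z\to0$. So $\Phi$ is bounded away from zero for all $T\ge T_c$.

### Upper bound

Trial functions cannot show that $\eta$ is small. For that we must exclude a slowly relaxing deformation which absorption fails to damp.

**Lemma.** For every $\Delta_1>0$ there is a finite $K$ such that, for all $\chi$ and all $0<\Delta\le\Delta_1$,
$$\varepsilon\Delta^2L[\chi]^2\le K\,Q_1[\chi].\tag{16}$$
The same holds for the small-$\Delta$ form of $Q_1$ used in (S1).

*Proof.* The idea is that the three tensors $Y$ in $D$ are linearly independent, so $D$ controls each coefficient separately.

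The three momenta lie in a plane. Let $\mathbf n_1,\mathbf n_2$ be unit vectors in that plane, normal to two of the momenta. Let $\Pi$ project on the two dimensions orthogonal to the plane. Set
$$B=\tfrac12(\mathbf n_1\mathbf n_2+\mathbf n_2\mathbf n_1)-\tfrac12(\mathbf n_1\cdot\mathbf n_2)\,\Pi .$$
This tensor is traceless, and $|B|^2=\frac12+(\mathbf n_1\cdot\mathbf n_2)^2\le\frac32$. For $\mathbf e$ in the plane, $B:Y(\mathbf e)=(\mathbf n_1\cdot\mathbf e)(\mathbf n_2\cdot\mathbf e)$. Only the third momentum therefore contributes to $B:D$.

The squared sines of the angles $(\mathbf p,\mathbf q)$, $(\mathbf p',\mathbf q)$ and $(\mathbf p,\mathbf p')$ are $A^2/8x\omega$, $A^2/8x'\omega$ and $A^2/4xx'$. From $|D|^2\ge\frac23(B:D)^2$ we obtain
$$|D|^2\ge\frac{A^4\,\chi_B(\omega)^2}{96\,xx'\omega^2},\qquad|D|^2\ge\frac{A^4\,\chi_F(x)^2}{48\,x^2x'\omega}.\tag{17}$$

Now restrict the integral (12) to $0<\omega\le4x^3/E^2$. Since $dx/dE=E/x$ is decreasing and at least one, $\omega\le x'-x\le\omega E/x$. In this region it follows that $x'\le5x$ and
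$$(x'-x-2\omega)^2\le(x'-x)^2\le4x\omega .$$
By (11), $A^2\ge4x\omega$, so the whole region is kinematically allowed. It contains all $x\ge\omega/4+\Delta/2$, because $x^3/E^2\ge x-\Delta/2$.

We also have $u'^2dx'\ge d\omega$, $v^2\ge\Delta^2/4E^2$ and $n_F(E)[1-n_F(E')]\ge e^{-E}/4$. With (17) these give
$$Q_1\ge\frac{\varepsilon\Delta^2}{2160\pi^2}\max\Big\{\int d\omega\,\gamma_B\chi_B^2,\ \int dx\,\gamma_F\chi_F^2\Big\},\tag{18}$$
where
$$
\gamma_B=\sqrt\omega\,n_B(\omega)\int_{\omega/4+\Delta/2}^\infty\!dx\,\frac{\sqrt x\,e^{-E}}{E^2},\qquad\gamma_F=\frac{e^{-E}}{\sqrt x\,E^2}\int_0^{4x^3/E^2}\!d\omega\,\omega^{3/2}n_B(\omega).
$$
Using $n_B\ge e^{-\omega}/\omega$ and $E\le x+\Delta_1$, we find a constant $c>0$, depending only on $\Delta_1$, such that
$$\gamma_B\ge c\,\omega^{-1/2}(1+\omega)^{-2}e^{-5\omega/4},\qquad\gamma_F\ge c\,x^4(1+x)^{-7}e^{-x}.$$

The weights multiplying $\chi_F$ and $\chi_B$ in the integrals (5) are at most $x^2e^{-x}$ and $(1+\omega)^2e^{-\omega}$. By the Cauchy-Schwarz inequality, the squares of those two integrals are at most
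$$\frac1c\int dx\,(1+x)^7e^{-x}\int dx\,\gamma_F\chi_F^2\qquad\text{and}\qquad\frac1c\int d\omega\,\sqrt\omega\,(1+\omega)^6e^{-3\omega/4}\int d\omega\,\gamma_B\chi_B^2 .$$
The first factors are finite, so (18) implies (16). Every step also holds with $E=x$, $u'=1$ and $v^2=\Delta^2/4x^2$. ∎

### Temperature dependence below $T_c$

In (S1) neither $L$ nor $s=\frac{33}2\zeta(3)\lambda$ depends on $y$, and $Q=\varepsilon^2(\hat Q_2+y\hat Q_1)$ with fixed forms $\hat Q_1,\hat Q_2$. By (4),
$$\frac1\Phi=s\inf_{L[\chi]=1}\big(\hat Q_2+y\hat Q_1\big).$$
The Lemma says that $1/C\equiv s\inf_{L=1}\hat Q_1$ is strictly positive. Increasing $y$ by $\delta y$ therefore increases $1/\Phi$ by at least $\delta y/C$. The exact LO ratio thus decreases strictly on cooling, and
$$
\boxed{\ \Phi_{\rm var}\le\Phi(T/T_c)\le\Big[\frac1{\Phi(1)}+\frac1C\Big(\frac{T_c^2}{T^2}-1\Big)\Big]^{-1},\qquad T<T_c .\ }\tag{19}
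$$
Both bounds vanish as $(T/T_c)^2$. At order $1/\varepsilon^2$, then, $\eta/s$ does not attain its minimum at $T_c$ or at any other fixed $T/T_c$.

### The minimum

The decrease ends in (S2), where the gap begins to remove the fermions. There $Q=Q_1\propto\varepsilon$ at LO, so $\eta/s=G(\Delta)/\varepsilon$. The entropy lies between its bosonic part and its gapless value:
$$12\zeta(3)\lambda\le s\le\tfrac{33}2\zeta(3)\lambda .$$
The Lemma then shows that $G(\Delta)$ is finite for every $\Delta>0$. Omitted collision processes cannot spoil this, since they only increase $Q$.

For a lower bound we use $\chi^{(2)}$, for which $L=4\zeta(3)\lambda$ and $|D|^2=3\omega^2$. Since $A\le2x'$, we have $A\,u'^2dx'\le2(E+\omega)\,d\omega$. Using $n_F\le e^{-E}$ and extending the $\omega$ integral to $(0,\infty)$,
$$
Q_1\le\frac{4\varepsilon}{3\pi^2}\int_0^\infty\! dx\,v^2e^{-E}\,[\zeta(3)E+3\zeta(4)]\le\frac{2\varepsilon}{3\pi^2}\,\Delta\,[\zeta(3)\Delta+3\zeta(4)]\,e^{-\Delta}.
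$$
In the last step, the factor multiplying $v^2$ decreases with $E$, and $\int_0^\infty v^2dx=\Delta/2$. Since $3\zeta(4)/\zeta(3)<2.71$,
$$G(\Delta)\ge\frac4{11}\,\frac{e^{\Delta}}{\Delta(\Delta+2.71)} .\tag{20}$$

The smallest value of the right side is $0.256$, at $\Delta\simeq1.33$. It diverges both as $\Delta\to0$ and as $\Delta\to\infty$, so the infimum $G_{\min}$ of $G$ lies at $\Delta$ of order one. At still lower temperatures the fermions freeze out, and only the bosonic rates of order $\varepsilon^3$ or smaller remain. We conclude that at LO
$$
\boxed{\ \Big(\frac\eta s\Big)_{\min}=\frac{G_{\min}}{\varepsilon}\,\frac{\hbar}{k_B},\qquad\frac14<G_{\min}<\infty,\qquad T_{\min}\sim\sqrt\varepsilon\,T_F .\ }\tag{21}
$$
This is smaller than (1) by a full power of $\varepsilon$. The LO expression nevertheless exceeds $\hbar/4\pi k_B$ by more than a factor $\pi/\varepsilon$.

### Extrapolation to $d=3$

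Setting $\varepsilon=1$ in (1) ignores the second divergence of $\eta/s$ at $d=2$. At $\mu=0$ we can include it. The Boltzmann viscosity in two dimensions has been studied in Refs. [20], and Eq. (8) gives the value we need.

For $d=2+\bar\varepsilon$ the $\uparrow\downarrow$ amplitude is $2\pi\bar\varepsilon$ [3]. In (6), $18$ becomes $4$, $(2\pi)^{11}$ becomes $(2\pi)^5$, and the measure is $\pi\,d^2U\,d\alpha\,d\beta/\sqrt{\alpha\beta}$. Then
$$
Q[X]=\frac{\bar\varepsilon^2}{8}\sum_{i+j=k+l}\frac{(-1)^{i+j}\,w\,(i+j)^2}{(ijkl)^{3/2}}=\frac{\bar\varepsilon^2}2\,(1-1.125+1.103-1.047+0.987-\dots)\simeq0.22\,\bar\varepsilon^2 .
$$
With $P=\pi/12$ and $s=2P$, the variational value is $\eta/s\simeq0.60/\bar\varepsilon^2$.

The exact two-body cross section contains the factor $\sin^2(\pi d/2)$, so we interpolate $\sin^2(\pi d/2)\,\eta/s$. Its variational values are $1.47$ at $d=2$ and $0.24$ at $d=4$. Their geometric mean gives $\eta/s\approx0.6$ at $d=3$ and $\mu=0$, while the harmonic and arithmetic means give $0.4$ and $0.9$. This interpolation is uncontrolled. It is, however, consistent with the Luttinger-Ward and large-$N$ values at $\mu=0$, $0.71$ and $0.74$ [7], which the one-sided estimate $0.11$ misses by a factor of more than six.

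To summarize, Eq. (1) is one point on a curve that continues to fall through the transition, and the minimum lies in the superfluid at a lower order in $1/\varepsilon$. The reduction to kinetic theory rests on the usual perturbative power counting. Within that theory the inequalities (14), (16), (19) and (20) are exact and do not depend on the decimal evaluation of any series. We have not computed higher orders in $\varepsilon$, nor the value of $G_{\min}$, which requires solving the one-dimensional integral equations defined by (5) and (12). A minimum below $T_c$ agrees qualitatively with Ref. [8], but (S1) and (S2) are not separated at $\varepsilon=1$, so its position in $d=3$ remains open.
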